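# Sharp finite-dimensional forms of the Guillot–Rajaratnam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillot and Rajaratnam classified the functions that preserve positive semidefiniteness in all dimensions when applied to the off-diagonal entries of a matrix. We determine how much of their conclusion follows from a single dimension $n$. On $(-1,1)$, every $n\times n$ preserver is within uniform distance $O(1/\log^2 n)$ of their class. On $\mathbb R$, it is linear up to an error $O(|x|/n)$. Both rates are optimal, and no regularity is assumed. The main step is a sharp stability version of Schoenberg's theorem. We also determine exactly which families of sparsity patterns force the Guillot–Rajaratnam classification.

## 1. Introduction

For a real symmetric matrix $A$, put $f[A]=(f(a_{ij}))$. Let $f^*[A]$ be obtained by applying $f$ to the off-diagonal entries only. For $n\ge2$ and $0<\alpha\le\infty$, let $\mathcal F_n(\alpha)$ be the set of functions $f:(-\alpha,\alpha)\to\mathbb R$ such that $f^*[A]\succeq0$ for every $n\times n$ matrix $A\succeq0$ with entries in $(-\alpha,\alpha)$.

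By scaling, it suffices to treat $\alpha=1$ and $\alpha=\infty$. Testing on a $2\times2$ block with diagonal entries $|x|$ shows that every $f\in\mathcal F_n(\alpha)$ satisfies $|f(x)|\le|x|$. Put
$$\mathcal A=\Big\{\sum_{k\ge1}a_kx^k:\ a_k\ge0,\ \sum_k a_k\le1\Big\}.$$
Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

### Previous results

Schoenberg [Sc] and Rudin [Ru] proved that $A\mapsto F[A]$ preserves positivity in all dimensions exactly when $F$ is a power series with nonnegative coefficients. The main theorem of Guillot and Rajaratnam [GR] is
$$\bigcap_n\mathcal F_n(1)=\mathcal A,\qquad \bigcap_n\mathcal F_n(\infty)=\{ax:0\le a\le1\}.\tag{GR}$$
Vishwakarma [V] extended this to complex domains, to a second function acting on the diagonal, and to untouched diagonal blocks. His classifications also concern all dimensions at once.

In fixed dimension, with $F$ acting on the diagonal too, there are results of Horn [H], FitzGerald–Horn [FH], Belton–Guillot–Khare–Putinar [BGKP] and Khare–Tao [KT]. Recently Bouthat and Guillot [BG] gave a full characterization by differential inequalities, for matrices with positive entries. Those preservers are of class $C^{2n-4}$.

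The off-diagonal problem is different. The diagonal dominance argument of [GR] shows that
$$|f(x)|\le |x|/(n-1)\ \text{ for all }x\quad\Longrightarrow\quad f\in\mathcal F_n(\alpha),\tag{1}$$
so $\mathcal F_n(\alpha)$ contains nonmeasurable functions.

Damase and Pascoe [DP] bound the linear Gegenbauer coefficient of thresholding functions for correlation matrices of bounded rank and unbounded size. For sparse matrices, [GR] treats trees and graphs of bounded maximum degree, and [GKR] studies the variant in which the diagonal is also transformed.

I know of no earlier bound on the distance from $\mathcal F_n(\alpha)$ to the classes in (GR), and no characterization of the sparsity patterns for which (GR) holds.

### New results

For $0<r\le1$, define
$$E_n(r)=\sup_{f\in\mathcal F_n(1)}\ \inf_{\Phi\in\mathcal A}\ \sup_{|x|<r}|f(x)-\Phi(x)|.$$

**Theorem 1.** *Let $n\ge3$.*

*(a) On the whole interval,*
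$$\frac{c}{\log^2n}\le E_n(1)\le\frac{C}{\log^2n}.$$

*(b) For $1/2\le r<1$,*
$$\frac{c\,n^{-C(1-r)}}{\log^2n}\le E_n(r)\le C\,n^{-c(1-r)}.$$

*(c) On the real line,*
$$\frac1{n-1}\le\sup_{f\in\mathcal F_n(\infty)}\ \inf_{0\le a\le1}\ \sup_{x\ne0}\Big|\frac{f(x)}x-a\Big|\le\frac{25}{n-1}.$$

Parts (a) and (c) are sharp up to constant factors. Part (b) determines the polynomial exponent up to a constant factor. The classes in (GR) are closed under pointwise limits, so letting $n\to\infty$ recovers the hard direction of (GR). Our proof does not use Schoenberg's theorem.

Call $F:(-b,b)\to\mathbb R$ **$\varepsilon$-positive** if
$$u^TF[A]u\ge-\varepsilon\|u\|_1^2$$
for all real vectors $u$ and all $A\succeq0$, of any size, with entries in $(-b,b)$.

**Theorem 2 (stability of Schoenberg's theorem).** *Let $0<\varepsilon\le1/2$, and let $F:(-1,1)\to[-1,1]$ be $\varepsilon$-positive. There are a power series $\Phi$ and a polynomial $\Phi_0$, both with nonnegative coefficients, such that $\Phi_0(1)\le1+C\varepsilon^c$ and, for $|x|<1$,*
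$$|F(x)-\Phi(x)|\le\frac C{\log^2(1/\varepsilon)},\qquad |F(x)-\Phi_0(x)|\le C\varepsilon^{c(1-|x|)}.$$
*The first bound is optimal up to the value of $C$.*

Next, let $\mathcal G$ be a family of finite graphs, at least one of which has an edge. A matrix is *supported on* $G$ if $a_{ij}=0$ whenever $i\ne j$ are nonadjacent. Define $\mathcal F_{\mathcal G}(\alpha)$ as before, testing only on matrices supported on members of $\mathcal G$. Let $\omega$, $d$ and $\theta$ be the suprema over $G\in\mathcal G$ of, respectively:

- the clique number of $G$;
- the degeneracy of $G$, that is, the largest minimum degree of a subgraph;
- the largest eigenvalue of a correlation matrix supported on $G$, which is Lovász's number $\vartheta(\overline G)$ [L].

**Theorem 3.**

*(a) If $\omega=\infty$, then $\mathcal F_{\mathcal G}(1)=\mathcal A$. If $\omega<\infty$, then $\mathcal F_{\mathcal G}(1)$ contains every $f$ with $|f(x)|\le2^{-\omega}x^{2\omega}$.*

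*(b) If $d=\infty$, then*
$$\mathcal F_{\mathcal G}(\infty)=\{ax:\ -1/(\theta-1)\le a\le1\},$$
*with the convention $1/\infty=0$. If $d<\infty$, then $\theta\le d+1$, and $\mathcal F_{\mathcal G}(\infty)$ contains every $f$ with $|f(x)|\le|x|/(2d)$.*

*Thus (GR) holds for $\mathcal G$ on $(-1,1)$ if and only if $\omega=\infty$, and on $\mathbb R$ if and only if $\theta=\infty$.*

To prove Theorem 2, we first remove a polynomial of degree of order $\log(1/\varepsilon)$ (Section 3). We then approximate the remainder by positive mixtures of real powers $x^\lambda$ (Section 4). Finally we round the exponents to integers, at a cost of order $\lambda^{-2}$ (Section 5). Section 6 shows that this last cost is unavoidable.

## 2. Approximate positivity

The first lemma is a randomized version of the row-repetition argument in [GR].

**Lemma 4.** *Let $f\in\mathcal F_n(\alpha)$. For every $A\succeq0$, of any size, with entries in $(-\alpha,\alpha)$,*
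$$u^Tf[A]u\ge-\frac1{n-1}\Big(\sum_i|u_i|\sqrt{a_{ii}}\Big)^2.$$
*In particular, every $f\in\mathcal F_n(1)$ is $1/(n-1)$-positive.*

*Proof.* Since $f(0)=0$, we may delete the indices with $u_ia_{ii}=0$. Put $S=\sum_i|u_i|\sqrt{a_{ii}}$ and $p_i=|u_i|\sqrt{a_{ii}}/S$. Choose $i_1,\dots,i_n$ independently with law $p$. Let $A'=(a_{i_si_t})_{s,t=1}^n\succeq0$ and $v_s=u_{i_s}/p_{i_s}$. Then
$$0\le\mathbb E\,v^Tf^*[A']v=nS^2+n(n-1)\,u^Tf[A]u.\qquad\square$$

Write $D_hF(x)=\frac12\big(F(x+h)-F(x-h)\big)$. For a finitely supported signed measure $v$ on $[-1,1]$, with total variation $\|v\|$, write
$$F_v(x)=\iint F(\sigma\tau x)\,dv(\sigma)\,dv(\tau).$$

**Lemma 5.** *Let $F$ be $\varepsilon$-positive on $(-b,b)$.*

*(a) If $|G-F|\le\eta$, then $G$ is $(\varepsilon+\eta)$-positive.*

*(b) If $|x|\le y<b$, then $F(y)\ge-\varepsilon$ and $|F(x)|\le F(y)+2\varepsilon$.*

*(c) $F_v$ is $\varepsilon\|v\|^2$-positive. In particular, the even and odd parts of $F$ are $\varepsilon$-positive.*

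*(d) For $0<h<b$, the function $D_hF$ is $\varepsilon$-positive on $(-b+h,b-h)$.*

*Proof.* Part (a) is immediate. For (b), use the matrix $(y)$, and then the matrix $\left(\begin{smallmatrix}y&x\\x&y\end{smallmatrix}\right)$ with $u=(1,\pm1)$.

For (c), use the matrix $(\sigma\tau a_{ij})$, indexed by pairs $(i,\sigma)$ and $(j,\tau)$, and the vector $(u_i\,v(\{\sigma\}))$. The even and odd parts arise when $v$ has mass $1/2$ at $1$ and mass $\pm1/2$ at $-1$.

For (d), use the matrix $(a_{ij}+h\sigma\tau)$ with $\sigma,\tau\in\{\pm1\}$, and the vector $(u_i\sigma/2)$. $\square$

**Lemma 6.** *Let $F:(-1,1)\to[-1,1]$ be $\varepsilon$-positive. If $k\ge1$, $h>0$ and $|x|+kh<1$, then*
$$|D_h^kF(x)|\le\Big(\frac{4kh}{1-|x|}\Big)^k+4\varepsilon.$$

*Proof.* Fix an integer $N\ge2$. We show by induction on $k\ge0$ that
$$|D_h^kF|\le N^{-k}+4\varepsilon\quad\text{on }[-a,a],\quad\text{whenever }a\ge0\text{ and }a+2Nkh<1.$$
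The case $k=0$ is clear. For $k\ge1$, put $G=D_h^{k-1}F$. By Lemma 5(d) and (b),
$$|D_hG(x)|\le D_hG(a+2jh)+2\varepsilon\qquad(|x|\le a,\ 0\le j<N).$$
Average over $j$. The sum telescopes, and the induction hypothesis with $a+2Nh$ in place of $a$ gives
$$|D_hG(x)|\le\frac{G(a+(2N-1)h)-G(a-h)}{2N}+2\varepsilon\le\frac{N^{1-k}+4\varepsilon}N+2\varepsilon\le N^{-k}+4\varepsilon.$$

If $4kh\ge1-|x|$, the lemma follows from $|D_h^kF|\le1$. Otherwise, take the largest $N$ with $2Nkh<1-|x|$. Then $N\ge2$ and $1/N\le2/(N+1)\le4kh/(1-|x|)$. $\square$

The next proof uses a standard argument for approximately convex functions.

**Lemma 7.** *Let $0<\delta\le1$ and $T>0$. Suppose that $F$ is $\delta$-positive on $(-1,1)$, that $F\le1$ on $[0,1)$, and that $F(e^{-T})\le\delta$. Then*
$$|F(\pm e^{-t})|\le27\,\delta^{\min(1,t/T)}\qquad(0<t\le\infty).$$

*Proof.* For $t\ge T$, use Lemma 5(b). On $(0,T]$, put $h(t)=\max(F(e^{-t}),\delta)\in[\delta,1]$.

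Every $2\times2$ matrix $A\succeq0$ with entries in $(-1,1)$ satisfies $F[A]+2\delta I\succeq0$. Take $A$ with diagonal entries $e^{-s},e^{-t}$ and off-diagonal entry $e^{-(s+t)/2}$. The determinant gives $h(\frac{s+t}2)\le3\sqrt{h(s)h(t)}$.

Hence the bounded function $\varphi(t)=\log h(t)-(t/T)\log\delta$ satisfies
$$\varphi\Big(\frac{s+t}2\Big)\le\frac{\varphi(s)+\varphi(t)}2+\log3,\qquad\varphi(T)=0,\qquad\limsup_{t\to0}\varphi(t)\le0.$$
Each point of $(0,T]$ is the midpoint of two points of $(0,T]$, one of which either equals $T$ or can be taken arbitrarily close to $0$. Therefore $\sup\varphi\le\frac12\sup\varphi+\log3$, and so $h(t)\le9\delta^{t/T}$. Finally, $|F(\pm e^{-t})|\le3h(t)$ by Lemma 5(b). $\square$

## 3. Removing the low-degree part

We use two classical facts.

* **Whitney's theorem with Sendov's constant** [Se]. If $g$ is continuous on a compact interval $J$, there is a polynomial $P$ of degree $<K$ with $\|g-P\|_J\le6\sup|2^KD_h^Kg(x)|$. The supremum is over all $x,h$ with $x\pm Kh\in J$.
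* **Bernstein's inequality** [DL]. If $\deg Q\le K$, then $|Q|\le R^K\|Q\|_{[-1,1]}$ inside the ellipse with foci $\pm1$ whose semiaxes sum to $R$.

**Proposition 8.** *Let $F:(-1,1)\to[-1,1]$ be $\varepsilon$-positive, where $\varepsilon>0$ is smaller than a suitable absolute constant. Put $K=\lfloor\log_8(1/\varepsilon)\rfloor$ and $\delta=2^{-K}$. There is a polynomial $\Phi_0$ with nonnegative coefficients such that $R=F-\Phi_0$ is $\delta$-positive and $R(e^{-130})\le\delta$.*

*Proof.* **Step 1: approximation near zero.** Let $J=[-1/40,1/40]$. Since $4/39<1/8$ and $\varepsilon\le8^{-K}$, Lemma 6 gives $|D_h^KF(x)|\le5\cdot8^{-K}$ whenever $x\pm Kh\in J$.

With $k=1$, the same lemma gives $|F(x)-F(y)|\le9\varepsilon$ for all sufficiently close $x,y\in J$. So the piecewise linear interpolant $g$ of $F$ on a fine enough grid satisfies $|F-g|\le9\varepsilon$ on $J$, and $|D_h^Kg|\le14\cdot8^{-K}$.

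Whitney's theorem now gives $P=\sum_{k<K}a_kx^k$ with
$$|F-P|\le\eta:=100\cdot4^{-K}\quad\text{on }J.\tag{2}$$
In particular, $\|P\|_J\le2$.

**Step 2: measures that extract coefficients.** The ellipse with semiaxis sum $e^{1/5}$ contains the disc of radius $1/5$. After rescaling, Bernstein's inequality and Cauchy's estimate show that every $Q=\sum_{k<K}q_kx^k$ satisfies
$$|q_k|\le e^{K/5}\,200^k\,\|Q\|_J.\tag{3}$$

Let $L=\lfloor K/60\rfloor$ and $W=e^{3K/10}$, and note that $200^L\le e^{K/10}$. For each $S\subseteq\{0,\dots,L-1\}$, the functional $Q\mapsto\sum_{k\in S}q_k$ therefore has norm at most $W$ on the real polynomials of degree $<K$.

The dual unit ball of this finite-dimensional space is the convex hull of the signed point evaluations on $J$. Hence there is a finitely supported signed measure $w_S$ on $J$ with
$$\|w_S\|\le W,\qquad\int\sigma^k\,dw_S(\sigma)=\mathbf 1_S(k)\quad(0\le k<K).$$

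Put $\beta=\eta W^2$ and $P_S=\sum_{k\in S}a_kx^k$. By (2), for all $|x|<1$,
$$\Big|\int F(\sigma x)\,dw_S(\sigma)-P_S(x)\Big|\le\beta,\qquad|F_{w_S}(x)-P_S(x)|\le\beta.\tag{4}$$
We have $\varepsilon W^2\le\beta$. Also $K\beta=o(\delta)$ as $K\to\infty$, because $e^{3/5}<2$.

**Step 3: positivity.** Take $S=\{k\}$ with $k<L$. By Lemma 5, $F_{w_S}\ge-\beta$ on $[0,1)$. Letting $x\to1$ in (4) gives $a_k\ge-2\beta$.

Now take $S=\{0,\dots,L-1\}$, and let $v$ be the unit mass at $1$ minus $w_S$. Since $\|v\|\le2W$, the function
$$F_v(x)=F(x)-2\int F(\sigma x)\,dw_S(\sigma)+F_{w_S}(x)$$
is $4\beta$-positive. By (4), it is within $3\beta$ of $F-P_S$.

Set $\Phi_0=\sum_{k<L}\max(a_k,0)\,x^k$. This is within $2L\beta$ of $P_S$. Thus $R=F-\Phi_0$ is $(7+2L)\beta$-positive, and hence $\delta$-positive for large $K$.

Finally, let $x_0=e^{-130}$, so that $200x_0\le e^{-120}$. By (2) and (3), for large $K$,
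$$R(x_0)\le F(x_0)-P_S(x_0)\le\eta+4e^{K/5-120L}\le\eta+Ce^{-9K/5}\le\delta.\qquad\square$$

## 4. Approximation by mixtures of real powers

The next proof is a Laplace inversion in the spirit of the Post–Widder formula. It uses a Jackson-type kernel, which is a square.

**Proposition 9.** *Let $0<\delta\le1/2$, and let $F:(-1,1)\to[-1,1]$ be $\delta$-positive. There is a finite positive measure $\nu$ on $[0,\infty)$ such that*
$$\Big|F(e^{-t})-\int e^{-\lambda t}\,d\nu(\lambda)\Big|\le\frac C{\log^2(1/\delta)}\qquad(t>0).$$

*Proof.* We may assume that $\delta$ is small, since otherwise $\nu=0$ works.

**Step 1: a monotone replacement.** Put $G(t)=\sup_{0\le x\le e^{-t}}|F(x)|$. This function is nonincreasing and takes values in $[0,1]$. By Lemma 5(b), $|G(t)-F(e^{-t})|\le2\delta$.

The matrices $(e^{-t_i-t_j})$ are positive semidefinite, so $\sum u_iu_jG(t_i+t_j)\ge-3\delta\|u\|_1^2$ for all $t_i>0$. Consequently, for real $w\in L^1(0,\infty)$ and $a>0$,
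$$\iint G\big(a(s+s')\big)\,w(s)w(s')\,ds\,ds'\ge-3\delta\|w\|_1^2.\tag{5}$$
To see this, sample $s_1,\dots,s_N$ independently with density $|w|/\|w\|_1$. Put $t_i=as_i$ and $u_i=\operatorname{sgn}w(s_i)/N$, take expectations, and let $N\to\infty$.

We also claim that
$$|G(te^y)+G(te^{-y})-2G(t)|\le C(y^2+\delta)\qquad(t>0,\ y\in\mathbb R).\tag{6}$$
Since $G$ is bounded, it suffices to treat $0<y\le c$ for a small constant $c$. Let $\xi(y)=\exp(-te^y)$ and $x=\xi(0)$. On $[-1,1]$ we have $|\xi'|,|\xi''|\le C\min(t,1)\le C(1-x)$. Write $\xi(\pm y)=\bar x\mp h$. Then
$$0<h\le Cy(1-x),\qquad|\bar x-x|\le Cy^2(1-x)\le(1-x)/2.$$
Lemma 6 with $k=2$ bounds $|F(\bar x+h)-2F(\bar x)+F(\bar x-h)|$ by $C(y^2+\delta)$. With $k=1$, it gives the same bound for $|F(\bar x)-F(x)|$. This proves (6).

**Step 2: the kernel.** Let $m$ be an odd positive integer, and let $T_m$ be the Chebyshev polynomial. For $\lambda=e^y$, put
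$$\zeta=\frac1{1+\lambda},\qquad z=1-2\zeta=\tanh\frac y2,\qquad q(\lambda)=(1-z^2)\Big(\frac{T_m(z)}z\Big)^2.$$
Since $|T_m(z)|=|\sin(m\arcsin z)|$, we have $|T_m(z)|\le\min(1,m|z|)$, and $|T_m(z)|\ge2m|z|/\pi$ for $|z|\le1/m$. Moreover, $dy=2\,dz/(1-z^2)$ and $y^2(1-z^2)\le4z^2$. Therefore
$$Z:=\int_{\mathbb R}q(e^y)^2\,dy\ge cm^3,\qquad\int_{\mathbb R}y^2q(e^y)^2\,dy\le8\int_{-1}^1\frac{T_m(z)^4}{z^2}\,dz\le Cm.$$
So $\kappa(y)=q(e^y)^2/Z$ is an even probability density with second moment at most $C/m^2$. By (6),
$$\Big|G(t)-\int G(te^{-y})\kappa(y)\,dy\Big|\le C(m^{-2}+\delta).\tag{7}$$

We have $1-z^2=4\zeta(1-\zeta)$ and $\lambda=(1-\zeta)/\zeta$. Hence $q$ and $q^2/\lambda$ are polynomials in $\zeta$, divisible by $\zeta$ and $\zeta^3$ respectively. By the Chebyshev recurrence, the absolute values of their coefficients sum to at most $C^m$.

The power $\zeta^j$ is the Laplace transform of $e_j(s)=s^{j-1}e^{-s}/(j-1)!$. Here $\|e_j\|_1=1$, and $\int_0^\infty e_j(s)(1+|\log s|)\,ds/s\le3$ for $j\ge2$. So there are finite linear combinations $w$ and $M$ of the $e_j$ with Laplace transforms
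$$\widehat w=q,\qquad\widehat M=\frac{q^2}{Z\lambda}.$$
For an absolute constant $C_0>1$ and $B=C_0^m$, they satisfy
$$\frac{\|w\|_1^2}Z\le B,\qquad\int_0^\infty|M(s)|(1+|\log s|)\frac{ds}s\le B.\tag{8}$$
Since $M(0)=0$, comparing transforms gives $M'=(w*w)/Z$. Also,
$$\int_0^\infty M(s)\frac{ds}s=\int_0^\infty\widehat M(\lambda)\,d\lambda=\int\kappa=1.$$

**Step 3: inversion.** Define the bounded function
$$H(y)=\int_0^\infty G(se^{-y})M(s)\frac{ds}s=\int_0^\infty G(\tau)M(\tau e^y)\frac{d\tau}\tau.$$
By Fubini's theorem,
$$\int_0^\infty te^{-\lambda t}H(\log\lambda)\,d\lambda=\int_0^\infty G(\tau)\,\frac t\tau\,\widehat M\Big(\frac t\tau\Big)\frac{d\tau}\tau=\int G(te^{-y})\kappa(y)\,dy.\tag{9}$$
Differentiate the second formula for $H$, and use (5) and (8). This gives
$$H'(y)=\frac1Z\int_0^\infty G(se^{-y})\,(w*w)(s)\,ds\ge-3\delta B.\tag{10}$$

**Step 4: $H$ is almost nondecreasing.** The function $\gamma(y)=G(e^{-y})$ is nondecreasing with values in $[0,1]$. Hence $\int|\gamma(y-a)-\gamma(y)|\,dy\le|a|$ for all real $a$. Since $H(y)=\int\gamma(y-\log s)M(s)\,ds/s$ and $\int M(s)\,ds/s=1$, (8) gives
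$$\int_{\mathbb R}|H-\gamma|\le B.$$

Suppose that $y_1<y_2$ and $\Delta=H(y_1)-H(y_2)>0$. Put $\ell=\Delta/(12\delta B)$. By (10), $y_2-y_1\ge4\ell$. For $0\le s\le\ell$, (10) and the monotonicity of $\gamma$ give
$$(H-\gamma)(y_1+s)-(H-\gamma)(y_2-s)\ge\Delta/2.$$
Integrating over $s$ yields $\ell\Delta/2\le B$. Therefore $\Delta\le5B\sqrt\delta$.

It follows that $H^*(y)=\sup_{y'\le y}H(y')$ is within $5B\sqrt\delta$ of $H$. It is bounded, continuous and nondecreasing. By dominated convergence, $H^*(-\infty)=\gamma(-\infty)\ge0$. So there is a finite positive measure $\nu$ on $[0,\infty)$ with $\nu([0,\lambda])=H^*(\log\lambda)$, and
$$\int e^{-\lambda t}\,d\nu(\lambda)=\int_0^\infty te^{-\lambda t}H^*(\log\lambda)\,d\lambda.$$
By (7) and (9), this differs from $F(e^{-t})$ by at most $C(m^{-2}+\delta)+5C_0^m\sqrt\delta$. Take $m$ to be the largest odd integer with $C_0^m\le\delta^{-1/4}$. $\square$

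## 5. The upper bounds

**Proof of the estimates in Theorem 2.** We may assume that $\varepsilon$ is small, since otherwise $\Phi=\Phi_0=0$ works. Take $K$, $\delta$, $\Phi_0$ and $R$ from Proposition 8, and note that $\delta\le2\varepsilon^{1/3}$.

On $[0,1)$ we have $-\delta\le R\le F\le1$. Hence $\Phi_0(1)\le1+\delta$, and $|R|\le3$ on $(-1,1)$. Lemma 7 gives
$$|R(\pm e^{-t})|\le27\,\delta^{\min(1,t/130)}\qquad(0<t\le\infty).\tag{11}$$
Since $\min(1,t/130)\ge(1-e^{-t})/130$, the assertions about $\Phi_0$ follow.

For $j=0,1$, put $R_j(x)=\big(R(x)+(-1)^jR(-x)\big)/6$. These functions are $\delta$-positive and bounded by $1$, and $R=3(R_0+R_1)$. Proposition 9 gives measures $\nu_j$ with
$$\Big|R_j(x)-\int x^\lambda\,d\nu_j(\lambda)\Big|\le\frac C{K^2}\qquad(0<x<1).\tag{12}$$
By (11) and (12),
$$\int\frac{d\nu_j(\lambda)}{(1+\lambda)^2}=\int_0^\infty te^{-t}\int e^{-\lambda t}\,d\nu_j(\lambda)\,dt\le\frac C{K^2}+C\delta+C\int_0^\infty t\,2^{-Kt/130}\,dt\le\frac C{K^2}.\tag{13}$$

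We now round the exponents. For $\lambda<3$, set $p_\lambda=0$. For $\lambda\ge3$, let $k\equiv j\pmod2$ be the integer with $k\le\lambda<k+2$, and set
$$p_\lambda(x)=\frac{k+2-\lambda}2\,x^k+\frac{\lambda-k}2\,x^{k+2}.$$
The error bound for linear interpolation gives $|p_\lambda(e^{-t})-e^{-\lambda t}|\le\frac12t^2e^{-kt}\le C/k^2$. So for all $\lambda\ge0$,
$$|p_\lambda(x)-x^\lambda|\le C(1+\lambda)^{-2}\qquad(0<x<1).$$

The power series $\Psi_j=\int p_\lambda\,d\nu_j(\lambda)$ has nonnegative, summable coefficients. By (12) and (13), $|R_j-\Psi_j|\le C/K^2$ on $(0,1)$. This bound extends to $(-1,0)$ by parity, and to $0$ by (11). Take $\Phi=\Phi_0+3(\Psi_0+\Psi_1)$. $\square$

**Proof of the upper bounds in Theorem 1(a) and (b).** Let $f\in\mathcal F_n(1)$. By Lemma 4, Theorem 2 applies with $\varepsilon=1/(n-1)$.

Suppose that a series $\Psi$ with nonnegative coefficients has $\Psi(0)\le\tau$ and $\Psi(1^-)\le1+\tau$. Then $(\Psi-\Psi(0))/(1+\tau)$ lies in $\mathcal A$ and is within $2\tau$ of $\Psi$ on $(-1,1)$.

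Since $f(0)=0$ and $|f|\le1$, this observation applies to $\Phi$ with $\tau=C/\log^2n$, and to $\Phi_0$ with $\tau=Cn^{-c}$. $\square$

## 6. The lower bounds

By [FH], a positive noninteger power applied to all entries preserves positivity in dimension $n$ only if the exponent is at least $n-2$. We show that the failure is already very small for exponents of order $\log n$.

**Proposition 10.** *If $A$ is an $n\times n$ correlation matrix, $n\ge2$, and $p\ge4$, then*
$$(|a_{ij}|^p)\succeq-Cn^3e^{-cp}I.$$

*Proof.* Write $a_{ij}=x_i\cdot x_j$ with unit vectors $x_i\in\mathbb R^n$. Put $k=2\lfloor p/4\rfloor$ and $q=p-k$. Let $z$ be a standard complex Gaussian vector in $\mathbb C^n$, and set $\phi_i=(z\cdot x_i)^k/\sqrt{k!}$. By Wick's formula, $\mathbb E\,\phi_i\overline{\phi_j}=a_{ij}^k$. Since $k$ is even,
$$|a_{ij}|^p=\mathbb E\,\phi_i\overline{\phi_j}\,|a_{ij}|^q.\tag{14}$$

Let $\Pi$ be the orthogonal projection onto a two-dimensional complex subspace containing $x_i$ and $x_j$. The matrix $x_ix_i^T+x_jx_j^T$ has norm $1+|a_{ij}|$, so
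$$|z\cdot x_i|\,|z\cdot x_j|\le\tfrac12(1+|a_{ij}|)\,|\Pi z|^2.$$
As $\mathbb E|\Pi z|^{2k}=(k+1)!$, we obtain
$$\mathbb E|\phi_i\phi_j|\le(k+1)(9/10)^k\qquad\text{if }|a_{ij}|<4/5.\tag{15}$$

For each $z$, let $i_0$ be the first index maximizing $|\phi_i|$, and put $S=\{j:|a_{i_0j}|\ge4/5\}$. For $j\in S$, write $x_j=a_{i_0j}(x_{i_0}+y_j)$. Then $y_j\perp x_{i_0}$ and $|y_j|^2\le9/16$. For $j,l\in S$,
$$|a_{jl}|^q=|a_{i_0j}|^q\,|a_{i_0l}|^q\sum_{s\ge0}\binom qs(y_j\cdot y_l)^s.$$
Define $b_{jl}$ by keeping the terms with $s\le q+1$. Put $b_{jl}=0$ outside $S\times S$.

The retained binomial coefficients are nonnegative, so $(b_{jl})\succeq0$ by the Schur product theorem. The omitted coefficients have absolute value at most $1$. Hence $\big||a_{jl}|^q-b_{jl}\big|\le2(9/16)^q$ on $S\times S$.

If $j\notin S$, then $|\phi_j\phi_l|\le|\phi_j\phi_{i_0}|$ and $|a_{i_0j}|<4/5$. The case $l\notin S$ is symmetric. So in all cases
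$$|\phi_j\phi_l|\,\big||a_{jl}|^q-b_{jl}\big|\le2(9/16)^q|\phi_j\phi_l|+\sum_{i,i':\,|a_{ii'}|<4/5}|\phi_i\phi_{i'}|.$$
Take expectations, using (14), (15) and $\mathbb E|\phi_j\phi_l|\le1$. The matrix $(|a_{jl}|^p)$ then differs entrywise from the Hermitian positive semidefinite matrix $(\mathbb E\,\phi_j\overline{\phi_l}\,b_{jl})$ by at most
$$2(9/16)^q+n^2(k+1)(9/10)^k\le Cn^2e^{-cp}.$$
The operator norm of the difference is at most $n$ times this. $\square$

**Proof of the lower bounds in Theorem 1(a) and (b).** By Proposition 10, we can choose $p\in\mathbb Z+\frac12$, with $4\le p\le C\log n$, such that $(|a_{ij}|^p)\succeq-I$ for every $n\times n$ correlation matrix. Let $f(x)=\frac12|x|^p$.

Let $A\succeq0$ be $n\times n$ with entries in $(-1,1)$. Diagonal scaling gives $(|a_{ij}|^p)\succeq-\operatorname{diag}(a_{ii}^p)$. Therefore
$$f^*[A]=\tfrac12(|a_{ij}|^p)+\operatorname{diag}\big(a_{ii}-\tfrac12a_{ii}^p\big)\succeq\operatorname{diag}(a_{ii}-a_{ii}^p)\succeq0.$$
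So $f\in\mathcal F_n(1)$.

Suppose that a power series $\Phi$ with nonnegative coefficients satisfies $|f-\Phi|\le\tau$ on $(0,r)$. Then $\Psi(x)=2r^{-p}\Phi(rx)$ is within $\eta=2r^{-p}\tau$ of $x^p$ on $(0,1)$. Put $b=e^{-1/p}$ and
$$\Lambda(g)=g(b^3)-2b^pg(b^2)+b^{2p}g(b).$$
This functional satisfies $\Lambda(x^\lambda)=b^\lambda(b^\lambda-b^p)^2$. In particular $\Lambda(x^p)=0$, so $\Lambda(\Psi)\le4\eta$.

Every integer $k$ satisfies $|k-p|\ge1/2$, and hence $|b^k-b^p|\ge e^{-1}(1-b^{1/2})\ge1/(4ep)$. Thus
$$4\eta\ge\Lambda(\Psi)\ge\frac{\Psi(b)}{16e^2p^2}\ge\frac{e^{-1}-\eta}{16e^2p^2}.$$
It follows that $\eta\ge c/p^2$, that is, $\tau\ge c\,r^p/p^2$. For $1/2\le r\le1$ we have $r^p\ge n^{-C(1-r)}$, and both lower bounds follow. $\square$

This $f$ is $1/(n-1)$-positive by Lemma 4. Taking $n=1+\lceil1/\varepsilon\rceil$ and $r=1$ proves the optimality assertion in Theorem 2.

## 7. The real line

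**Proof of Theorem 1(c).** For the lower bound, take $f(x)=|x|/(n-1)$ and use (1).

For the upper bound, let $f\in\mathcal F_n(\infty)$. Put $\varepsilon=1/(n-1)$ and $g(x)=f(x)/x\in[-1,1]$. Let $m$ and $M$ be the infimum and supremum of $g$ on $(0,\infty)$. Lemma 4 for $1\times1$ matrices gives $m\ge-\varepsilon$.

For nonzero real $s,t$, apply Lemma 4 to $\left(\begin{smallmatrix}s^2&st\\st&t^2\end{smallmatrix}\right)$ with $u=(1/s,-1/t)$. This gives
$$2g(st)\le g(s^2)+g(t^2)+4\varepsilon.$$
The numbers $s^2$ and $st$ can take any pair of positive values, so $2M\le m+M+4\varepsilon$. Thus $M\le m+4\varepsilon$. Taking $t=-s$ gives $g(-x)\le m+6\varepsilon$ for $x>0$.

Next, for $x>0$, apply Lemma 4 to the matrix $\big(\frac x2(1+\sigma\cdot\tau)\big)$, indexed by $\sigma,\tau\in\{\pm1\}^3$, with $u_\sigma=\sigma_1\sigma_2\sigma_3/8$. This gives
$$f(2x)-3f(x)-f(-x)\ge-16\varepsilon x.$$
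Therefore $g(-x)\ge3m-2M-16\varepsilon\ge m-24\varepsilon$.

All values of $g$ thus lie in $[m-24\varepsilon,\,m+6\varepsilon]$. The number $a=\max(m,0)$ lies in $[0,1]$ and in $[m,m+\varepsilon]$, so $|g-a|\le25\varepsilon$. $\square$

## 8. Sparsity patterns

**Proof of Theorem 3.** Some graph in $\mathcal G$ has an edge, so every preserver satisfies $|f(x)|\le|x|$.

Let $A\succeq0$ be supported on $G\in\mathcal G$, and suppose $f(0)=0$. After deleting zero rows and columns, write $A=DXD$, where $D$ is a positive diagonal matrix and $X$ is a correlation matrix. Then $f^*[A]=D(I+Y)D$, where $Y$ has zero diagonal and off-diagonal entries $y_{ij}=f(a_{ij})/\sqrt{a_{ii}a_{jj}}$.

**(a)** If $\omega=\infty$, then $\mathcal F_{\mathcal G}(1)=\bigcap_n\mathcal F_n(1)=\mathcal A$.

Suppose that $\omega<\infty$ and $|f(x)|\le2^{-\omega}x^{2\omega}$. Since $a_{ii}<1$, we have $|y_{ij}|\le2^{-\omega}x_{ij}^{2\omega}$. Fix $i$, and for a positive integer $s$ put $J_s=\{j\ne i:x_{ij}^2>1/s\}$.

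The set $J_s$ consists of neighbours of $i$, so it contains no clique of size $\omega$. By Bessel's inequality, applied to Gram vectors of $X$, it contains no independent set of size $s$. The Erdős–Szekeres bound for Ramsey numbers [ES] gives
$$|J_s|<\binom{s+\omega-2}{\omega-1}\le s^{\omega-1}.$$
Group the indices $j$ according to $2^{-l}<x_{ij}^2\le2^{1-l}$. Then
$$\sum_j|y_{ij}|\le2^{-\omega}\sum_{l\ge1}2^{l(\omega-1)}\,2^{(1-l)\omega}=1.$$
So $I+Y\succeq0$ by diagonal dominance.

**(b), finite $d$.** The graph $G$ has a proper colouring with $d+1$ colours. Splitting a vector into its colour classes and applying Cauchy–Schwarz gives $X\preceq(d+1)I$. Hence $\theta\le d+1$. It also follows that $X^2\preceq(d+1)X$, so $\sum_{i\ne j}x_{ij}^2\le d$ for each $j$.

By degeneracy, we can orient the edges so that all outdegrees are at most $d$. If $|f(x)|\le|x|/(2d)$, then
$$|u^TYu|\le\frac1d\sum_{i\to j}|u_i|\,|x_{ij}u_j|\le\frac1d\Big(\sum_{i\to j}u_i^2\Big)^{1/2}\Big(\sum_{i\to j}x_{ij}^2u_j^2\Big)^{1/2}\le\|u\|_2^2.$$
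So $I+Y\succeq0$.

**(b), infinite $d$.** We use the factorization form of Grothendieck's inequality [P], with real constant less than $2$. For a real rectangular matrix $B$, let $\beta(B)$ be the maximum of $s^TBt$ over sign vectors $s,t$. The inequality provides probability vectors $\lambda,\mu$ such that
$$\begin{pmatrix}2\beta(B)\operatorname{diag}\lambda&B\\B^T&2\beta(B)\operatorname{diag}\mu\end{pmatrix}\succeq0.$$

Let $f\in\mathcal F_{\mathcal G}(\infty)$, and let $B$ be supported on a bipartite subgraph of some $G\in\mathcal G$. Apply $f^*$ to the matrix above, padded with zeros, and test on the vectors $(\mathbf 1,\pm\mathbf 1)$. This gives
$$\Big|\sum_{i,j}f(b_{ij})\Big|\le2\beta(B).\tag{16}$$

Given $k\ge1$, some $G\in\mathcal G$ has a subgraph of minimum degree at least $k$, on $N$ vertices, say. A maximum cut of this subgraph is a bipartite graph with $m\ge Nk/4$ edges.

Fix $x,y>0$. Independently on each of these edges, let $b_{ij}=x$ with probability $y/(x+y)$, and let $b_{ij}=-y$ otherwise. With $g(t)=f(t)/t$,
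$$\mathbb E\,b_{ij}=0,\qquad\mathbb E\,f(b_{ij})=\frac{xy}{x+y}\big(g(x)-g(-y)\big).$$
By Hoeffding's lemma, each of the $2^N$ sums $s^TBt$ is subgaussian with variance proxy $m(x+y)^2/4$. Hence $\mathbb E\,\beta(B)\le\frac{x+y}2\sqrt{2mN\log2}$. Taking expectations in (16) gives
$$|g(x)-g(-y)|\le\frac{3(x+y)^2}{xy\sqrt k}.$$
Letting $k\to\infty$ shows that $g$ is constant. So $f(x)=ax$ with $|a|\le1$.

For this $f$ we have $I+Y=(1-a)I+aX$. If $0\le a\le1$, this matrix is positive semidefinite. If $a<0$, it is positive semidefinite exactly when $1-a+a\lambda_{\max}(X)\ge0$. That holds for all admissible $X$ if and only if $a\ge-1/(\theta-1)$. $\square$
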